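\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{example*}{Example}
\newtheorem*{rem*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kzxz}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\frake}{\mathfrak e}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\norm}{\operatorname{N}}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\St}{\operatorname{St}}
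\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[On plus spaces]{On plus spaces associated with lattices of arbitrary discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $L$ be an even lattice, $D=L'/L$ its discriminant form, and $\rho$ the Weil representation on $\C[D]$. Theta series, Jacobi forms and the input functions of the Borcherds lift \cite{Bo} all lead to the space $\calA_{k,\rho}$ of modular forms $F=\sum_\gamma F_\gamma\frake_\gamma$ of weight $k$ for $\rho$. The components of such a form are tied together by a finite Fourier transform, and one would like to replace them by independent scalar valued forms.

The model for this is a theorem of Bruinier and Bundschuh (\cite{BB} Theorem 5). If $|D|=p$ is an odd prime and the weight is symmetric, meaning that $F_{-\gamma}=F_\gamma$, then the sum of the components identifies $\calA_{k,\rho}$ with a plus space for $\Gamma_0(p)$. By a \emph{plus space} we mean the space of all scalar valued forms for a congruence subgroup and a character whose Fourier coefficients at $\infty$ vanish in prescribed residue classes.

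For lattices of rank one there are earlier results of Eichler, Zagier and Skoruppa \cite{EZ,Sk}. Zhang extended the isomorphism to large classes of anisotropic discriminant forms \cite{Zh1,Zh2,Zh3}. He treats the forms which are invariant under the orthogonal group $\Orth(D)$, and for a component of order $p^2$ he imposes an eigenvalue condition of Atkin--Lehner type. Scheithauer showed that for square-free level $N$ all invariant forms are lifts from $\Gamma_0(N)$ \cite{Sch2}. Antisymmetric weights were studied by Schwagenscheidt and Williams for $|D|=p$ and $|D|=2p$ \cite{SW}. Their twisted component sums are injective, but the image is described by an additional Atkin--Lehner relation for each of $p-2$ twists.

Here we prove that no hypothesis on $D$, on the weight, or on the action of $\Orth(D)$ is needed, and that vanishing conditions always suffice. For \emph{every} $D$ we construct linear combinations of the components which give, for \emph{every} $k$, an isomorphism
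\[
\calA_{k,\rho}\;\cong\;\bigoplus_i A_k^{\Sigma_i}(\Gamma_i,\chi_i)
\]
of the whole space with a finite direct sum of plus spaces (Theorem \ref{main}). If $|D|$ is square-free, there is only one summand (Theorem \ref{sqfree}). For instance, let $D=\F_p$ with the quadratic form $\alpha x^2/p$. Then in weights of either parity $\calA_{k,\rho}$ is isomorphic to the space of all forms $f=\sum a(n)q^n$ with
\[
f\mid_k\kzxz{a}{b}{c}{d}=e^{-2\pi i\alpha c/p^2}f\quad\text{on $\Gamma_1(p)$},\qquad a(n)=0\quad\text{if $\big(\tfrac{\alpha n}{p}\big)=-1$}.
\]

In general the $\chi_i$ are not Dirichlet characters. Up to rescaling $\tau$, the groups $\Gamma_i$ lie between some $\Gamma_1(M)$ and $\Gamma_0(M)$, except that the normalizer of a split Cartan subgroup enters at the odd primes where the anisotropic kernel of $D$ has order $p^2$. In section \ref{sec6} we show that neither these characters, nor the use of further groups, nor the direct sum can be avoided (Theorem \ref{sharp}). In particular, among the $D$ of odd square-free order $>1$, the case of \cite{BB} is the only one in which plus spaces for $\Gamma_0(M)$ with Dirichlet characters describe the whole space in this way.

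For the proof we write $\rho$ as the sum of a small representation and of representations induced from characters. The basis of $\C[D]$ that we use for this is essentially that of Zemel \cite{Ze}, who observed that large parts of $\rho$ are monomial and applied this to integral bases and invariants. The small representation is then treated by means of the representation theory of $\Sl_2(\F_p)$. The hardest case is the anisotropic plane, where a Jacobi sum has to be shown not to vanish.

\section{Vector valued modular forms}\label{sec2}

We put $e(x)=e^{2\pi ix}$ and $q=e(\tau)$. Let $D$ be a discriminant form with quadratic form $Q:D\to\Q/\Z$, bilinear form $(\cdot,\cdot)$, level $N$, and signature $r$ modulo $8$.

The metaplectic group $\Mp_2(\Z)$ is generated by $T=\left(\kzxz{1}{1}{0}{1},1\right)$ and $S=\left(\kzxz{0}{-1}{1}{0},\sqrt\tau\right)$. The element
\[
R=TST=ST^{-1}S^{-1}
\]
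lies over $\kzxz{1}{0}{1}{1}$. The matrix entries of $g\in\Mp_2(\Z)$ are always called $a,b,c,d$, and subgroups of $\Sl_2(\Z)$ are identified with their inverse images in $\Mp_2(\Z)$. We write $\Gamma^0(n)$ and $\Gamma^1(n)$ for the transposes of $\Gamma_0(n)$ and $\Gamma_1(n)$. A \emph{module} is a complex representation of $\Mp_2(\Z)$ in which every vector has a finite orbit. Every module is a direct sum of finite dimensional irreducible ones.

The Weil representation $\rho$ turns $\C[D]$ into a module by
\[
T\frake_\gamma=e(Q(\gamma))\frake_\gamma,\qquad
S\frake_\gamma=\frac{e(-r/8)}{\sqrt{|D|}}\sum_{\delta\in D}e(-(\gamma,\delta))\frake_\delta .
\]
It is unitary for the standard scalar product $\langle\cdot,\cdot\rangle$, which we take to be antilinear in the second variable. For $k\in\frac12\Z$ let $\calA_{k,\rho}$ be the space of holomorphic functions $F:\H\to\C[D]$ which satisfy $F\mid_k g=\rho(g)F$ for all $g$ and are meromorphic at $\infty$. Since $S^2\frake_\gamma=i^{-r}\frake_{-\gamma}$, this space is zero unless $2k\equiv r\pmod 2$, so we only consider such $k$. Then $F_{-\gamma}=(-1)^{k-r/2}F_\gamma$, and we call $k$ \emph{symmetric} or \emph{antisymmetric} according to this sign.

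The following facts are standard (see \cite{BS,Sch1}). The group $\Gamma(N)$ acts by scalars, and $\frake_0$ is an eigenvector of $\Gamma_0(N)$. If $N$ is odd, then $\rho$ factors through $\Sl_2(\Z/N\Z)$ and
\begin{equation}\label{borel}
g\frake_\gamma=\big(\tfrac{d}{|D|}\big)\,e(bd\,Q(\gamma))\,\frake_{d\gamma}\qquad(g\in\Gamma_0(N)).
\end{equation}
For a power $P$ of an odd prime put $G_P=\Sl_2(\Z/P\Z)$. For a power $P\geq4$ of $2$ let $G_P$ be the quotient of $\Mp_2(\Z)$ by the lift of $\Gamma(P)$ given by the theta multiplier. For pairwise coprime $P$ the map $\Mp_2(\Z)\to\prod G_P$ is onto. If $D_p$ denotes the $p$-part of $D$, then $\C[D]=\bigotimes_p\C[D_p]$, and $\C[D_p]$ is a $G_P$-module for every large power $P$ of $p$.

\bigskip

Now let $p$ be an odd prime and $\psi$ the Legendre symbol modulo $p$. Let $B\subset G_p$ be the upper triangular subgroup and $U$ the subgroup generated by $T$. We recall the classification of the irreducible $G_p$-modules (see \cite{Ta,Bn}).

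\smallskip
(R1) Let $D=\F_p$, $Q(x)=\alpha x^2/p$, and $\epsilon=\psi(\alpha)$. The even and the odd functions in $\C[D]$ form irreducible modules $\omega_\epsilon^+$ and $\omega_\epsilon^-$ of dimension $(p\pm1)/2$. A non-trivial irreducible module different from these four contains every non-trivial character of $U$ exactly once.

\smallskip
(R2) For a character $\nu$ of $\F_p^*$ let $I(\nu)$ be the module of functions $f$ on the non-zero row vectors in $\F_p^2$ with $f(tx,ty)=\nu(t)f(x,y)$, the action being $(gf)(x,y)=f((x,y)g)$. The constituents of the $I(\nu)$ are the irreducible modules with a non-zero $U$-invariant vector. The others are called cuspidal. We have $I(1)=\mathbf 1\oplus\St$, where $\St$ consists of the functions with sum zero. Neither $\mathbf 1$ nor $\St$ occurs in $I(\nu)$ for $\nu\neq1$.

\smallskip
(R3) Let $E=\F_{p^2}$ with $Q(x)=\norm(x)/p$ be the anisotropic plane. It has signature $4$. For a character $\theta$ of $E^1=\{t\in E;\ \norm(t)=1\}$ let $\pi_\theta\subset\C[E]$ be the module of functions with $f(tx)=\theta(t)f(x)$ for $t\in E^1$. Then $\pi_1\cong\St$. For the character $\theta_0$ of order $2$ we have $\pi_{\theta_0}\cong\omega_+^-\oplus\omega_-^-$. The remaining $\pi_\theta$ are irreducible, and the only isomorphisms among them are $\pi_\theta\cong\pi_{\bar\theta}$. The cuspidal irreducible modules are exactly the constituents of the $\pi_\theta$ with $\theta\neq1$.

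\smallskip
(R4) Let $V$ be one of $\pi_\theta$, $\St$, $I(\nu)$. Then the $B$-module $V/V^U$ depends only on the sign by which $-1$ acts. Indeed, it contains each non-trivial character of $U$ once, and the stabilizer of such a character in $B$ is $\pm U$.

\section{Scalar valued modular forms}\label{sec3}

A \emph{datum} is a triple $\frakp=(\Gamma,\chi,\Sigma)$ consisting of a congruence subgroup $\Gamma$, a character $\chi$ of $\Gamma$ of finite order, and a set $\Sigma\subset\Q/\Z$. Its \emph{plus space} $A_k^\Sigma(\Gamma,\chi)$ consists of all holomorphic functions $f=\sum_{n\in\Q}a(n)q^n$ on $\H$ which are meromorphic at the cusps and satisfy
\[
f\mid_k g=\chi(g)f\quad(g\in\Gamma),\qquad a(n)=0\quad\text{if $n+\Z\notin\Sigma$}.
\]
We say that $\Gamma$ is of \emph{Hecke type} if
\begin{equation}\label{hecke}
\Gamma=\{g;\quad m\mid b,\quad n\mid c,\quad d\bmod mn\in\Omega\}
\end{equation}
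for positive integers $m,n$ and a subgroup $\Omega$ of $(\Z/mn\Z)^*$. In this case $f(m\tau)$ is a modular form for a group between $\Gamma_1(mn)$ and $\Gamma_0(mn)$.

For a module $V$ let $V_\Sigma$ be the sum of the eigenspaces of $T$ for the eigenvalues $e(s)$ with $s\in\Sigma$, and put
\[
V[\frakp]=\{v\in V_\Sigma;\quad gv=\chi(g)v\text{ for all }g\in\Gamma\}.
\]
A \emph{presentation} of a finite dimensional module $W$ is a finite family of data $\frakp_i=(\Gamma_i,\chi_i,\Sigma_i)$ and non-zero vectors $w_i\in W[\frakp_i]$ such that
\begin{equation}\label{pres}
\Hom(W,V)\longrightarrow\bigoplus_iV[\frakp_i],\qquad\varphi\mapsto(\varphi(w_i))_i,
\end{equation}
is bijective for every module $V$. It is enough to check this for irreducible $V$. Since $\chi_i$ is determined by $w_i$, we will not always name it. Presentations of two modules together form a presentation of their direct sum. By Frobenius reciprocity, the module induced from $(\Gamma,\chi)$ has a presentation with one vector and no condition on the eigenvalues of $T$.

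\begin{lem}\label{transfer}
Let $(\frakp_i,w_i)_i$ be a presentation of $\C[D]$. Then for every $k$ the map
\begin{equation}\label{iso}
\calA_{k,\rho}\longrightarrow\bigoplus_iA_k^{\Sigma_i}(\Gamma_i,\chi_i),\qquad F\mapsto(\langle F,w_i\rangle)_i,
\end{equation}
is an isomorphism. It identifies the holomorphic modular forms on both sides, and also the cusp forms.
\end{lem}

\begin{proof}
Let $\calF_k$ be the space of holomorphic functions on $\H$ which are invariant in weight $k$ under some subgroup of finite index and meromorphic at the cusps. We give it the conjugate complex structure and let $g$ act by $f\mapsto f\mid_k g^{-1}$. Then $\calF_k$ is a module with $\calF_k[\frakp]=A_k^\Sigma(\Gamma,\chi)$. As $\rho$ is unitary, sending $F$ to the map $w\mapsto\langle F,w\rangle$ is a bijection from $\calA_{k,\rho}$ to $\Hom(\C[D],\calF_k)$. So (\ref{iso}) is (\ref{pres}) for $V=\calF_k$. The same argument applies to the submodules of holomorphic forms and of cusp forms.
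\end{proof}

We call a presentation \emph{$p$-primary} if $W$ and the pairs $(\Gamma_i,\chi_i)$ are pulled back from $G_P$ for some power $P$ of $p$, and $\Sigma_i\subset\Z[1/p]/\Z$. Here $\Sigma_i=\Z[1/p]/\Z$ imposes no condition. For such data both sides of (\ref{pres}) vanish if $V$ is irreducible and not a $G_P$-module.

\begin{lem}\label{tensor}
For finitely many primes $p$ let $W_p$ be a module with a $p$-primary presentation. Choose one member $(\Gamma_p,\chi_p,\Sigma_p;w_p)$ of each presentation and form
\[
\frakp=\Big(\bigcap_p\Gamma_p,\ \prod_p\chi_p,\ \sum_p\Sigma_p\Big),\qquad w=\bigotimes_pw_p .
\]
The family of all these $(\frakp,w)$ is a presentation of $\bigotimes_pW_p$.
\end{lem}

\begin{proof}
We only have to consider irreducible modules $V=\bigotimes V_p$ of $\prod G_P$. For these we have $\Hom(\bigotimes W_p,V)=\bigotimes\Hom(W_p,V_p)$. The image of $\bigcap\Gamma_p$ in $\prod G_P$ is the product of the images of the $\Gamma_p$ in the $G_P$. Hence its eigenspace for $\prod\chi_p$ is the tensor product of the eigenspaces for the $\chi_p$. Since $T$ has $p$-power order on $V_p$ and $\Q/\Z=\bigoplus_p\Z[1/p]/\Z$, we also have $V_{\sum\Sigma_p}=\bigotimes(V_p)_{\Sigma_p}$. Intersecting gives $V[\frakp]=\bigotimes V_p[\Gamma_p,\chi_p,\Sigma_p]$. Thus (\ref{pres}) is a tensor product of bijections.
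\end{proof}

\section{Lattices of square-free discriminant}\label{sec4}

The component sum of \cite{BB} corresponds to the vector $S\frake_0$, which only sees the even part of $\C[D]$. We replace $0$ by a generator.

\begin{lem}\label{line}
Let $|D|=p$ be an odd prime and $0\neq\beta\in D$. The vector $w=S\frake_\beta$ and the datum $\frakp=(\Gamma^1(p),\chi,Q(D))$, where $\chi(g)=e(-c\,Q(\beta))$, form a presentation of $\C[D]$.
\end{lem}

\begin{proof}
The image $\bar U$ of $\Gamma^1(p)$ in $G_p$ is generated by $R=ST^{-1}S^{-1}$, so $w\in\C[D][\frakp]$. Put $\Sigma=Q(D)$ and write $\C[D]=\omega_\epsilon^+\oplus\omega_\epsilon^-$.

Let $V$ be an irreducible $G_p$-module and $0\neq v\in V[\frakp]$. Then $S^{-1}v$ is an eigenvector of $T$ with eigenvalue $e(Q(\beta))$. So both $v$ and $S^{-1}v$ lie in $V_\Sigma$. This space is stable under $B$, because $\Sigma$ is stable under multiplication by squares. The Bruhat decomposition $G_p=B\bar U\cup BS^{-1}$ now shows that $G_pv\subset V_\Sigma$, hence $V=V_\Sigma$. By (R1) we get $V\cong\omega_\epsilon^\pm$.

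On $\omega_\epsilon^\pm$ the eigenvalues of $T$, and therefore those of $R$, are simple. So $\dim\omega_\epsilon^\pm[\frakp]\leq1$. Since the projection $\frac12S(\frake_\beta\pm\frake_{-\beta})$ of $w$ is non-zero, (\ref{pres}) is bijective.
\end{proof}

At the prime $2$ we need a version of the description of Kohnen's plus space in \cite{EZ} \S5.

\begin{lem}\label{two}
Let $W$ be a module with a basis $v_0,v_1$ such that $Tv_j=e(s_j)v_j$ and $s_1-s_0\equiv\pm\frac14\pmod 1$. Suppose that $w=v_0+v_1$ is an eigenvector of $\Gamma^0(4)$ with character $\chi$. Then $w$ and $\frakp=(\Gamma^0(4),\chi,\{s_0,s_1\})$ form a presentation of $W$.
\end{lem}

\begin{proof}
Let $u\in V[\frakp]$ and write $u=u_0+u_1$ with $Tu_j=e(s_j)u_j$. There is exactly one linear map $\varphi:W\to V$ which commutes with $T$ and sends $w$ to $u$, namely $v_j\mapsto u_j$. As $T^2$ normalizes $\Gamma^0(4)$, the vectors $T^2w$ and $T^2u$ transform under $\Gamma^0(4)$ by the same character. Since $w$ and $T^2w=e(2s_0)(v_0-v_1)$ span $W$, the map $\varphi$ commutes with $R\in\Gamma^0(4)$. But $T$ and $R$ generate $\Mp_2(\Z)$.
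\end{proof}

\begin{thm}\label{sqfree}
Let $|D|$ be square-free, $\beta$ a generator of $D$, and $N'$ the odd part of $N$. The group $\Gamma=\Gamma^0(N)\cap\Gamma^1(N')$ acts on $S\frake_\beta$ by a character $\chi$, and for every $k$ the map
\[
\calA_{k,\rho}\longrightarrow A_k^{Q(D)}(\Gamma,\chi),\qquad F\mapsto\sum_{\gamma\in D}e((\beta,\gamma))F_\gamma,
\]
is an isomorphism.

If $N$ is odd and $Q(\beta)=\alpha/N$, this says that
\[
f(\tau)=\sum_{x\;(N)}e(2\alpha x/N)F_{x\beta}(N\tau)=\sum_{n\in\Z}a(n)q^n
\]
runs through all forms for $\Gamma_1(N)$ with character $e(-\alpha c/N^2)$ for which $a(n)=0$ unless $\alpha n$ is a square modulo $N$. If $N=p$ is prime, the inverse map is given by $F_0=\sum_{p\mid n}a(n)q^{n/p}$ and
\[
F_{x\beta}=\frac{1}{e(2\alpha x/p)+(-1)^{k-r/2}e(-2\alpha x/p)}\sum_{n\equiv\alpha x^2\;(p)}a(n)q^{n/p}\qquad(p\nmid x).
\]
\end{thm}

\begin{proof}
Write $\beta=\sum\beta_p$ with $\beta_p\in D_p$, so that $S\frake_\beta=\bigotimes S\frake_{\beta_p}$. For odd $p$ we use Lemma \ref{line}. If $|D_2|=2$, then $\Gamma_0(4)$ preserves $\C\frake_0\subset\C[D_2]$ and hence its orthogonal complement $\C\frake_{\beta_2}$. So Lemma \ref{two} applies to $S\frake_{\beta_2}$. The first assertion now follows from Lemmas \ref{tensor} and \ref{transfer}. The second is obtained by replacing $\tau$ by $N\tau$. For the last one we compare coefficients, using $F_{-\gamma}=(-1)^{k-r/2}F_\gamma$.
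\end{proof}

\begin{example*}
For the root lattice $A_4$ we have $p=5$, $\alpha=2$, $r=4$, and the weight $5$ is antisymmetric. The transformation law of the Rogers--Ramanujan functions shows that
\[
F_\beta=\eta^{10}q^{-1/60}\prod_{\substack{n>0\\ n\equiv\pm1\,(5)}}(1-q^n)^{-1},\qquad
F_{2\beta}=\eta^{10}q^{11/60}\prod_{\substack{n>0\\ n\equiv\pm2\,(5)}}(1-q^n)^{-1}
\]
define an element of $\calA_{5,\rho}$. Up to a constant factor the corresponding scalar valued form is
\[
f=q^2+tq^3-9q^7-10tq^8+26q^{12}+36tq^{13}+\dots,\qquad t=\tfrac12(\sqrt5-1).
\]
\end{example*}

\section{Lattices of arbitrary discriminant}\label{sec5}

We first treat the anisotropic plane $E$ of (R3). Let $\zeta$ be a generator of $E^*$ and let $\iota\in E^*$ have trace zero. Then
\begin{equation}\label{norms}
\psi(\norm\zeta)=-1,\qquad\psi(\norm\iota)=-\psi(-1).
\end{equation}
The conjugation $\kappa\frake_x=\frake_{x^p}$ commutes with $G_p$. For $x\in E^*$ put $\ell_x=\sum_{t\in\F_p}\frake_{tx}$. We have $S\ell_x=-\ell_{\iota x}$, and by (\ref{borel}) the vector $\ell_x$ is fixed by the diagonal subgroup $C$ of $G_p$. Let $\Gamma_C(p)$ be the inverse image of $R(C\cup CS)R^{-1}$ in $\Mp_2(\Z)$. We define
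\[
w_1=S(\frake_1-\frake_{-1}),\qquad w_2=S(\frake_\zeta-\frake_{-\zeta}),
\]
and
\begin{align*}
w_3&=R(1-S)(\ell_1+\ell_\zeta),&w_4&=R(1+S)(\ell_1+\ell_\zeta)&&\text{if $p\equiv3\pmod4$,}\\
w_3&=R(1-S)\ell_1,&w_4&=S(1-\kappa)(\frake_\zeta+\frake_{-\zeta})&&\text{if $p\equiv1\pmod4$.}
\end{align*}
The vectors of the form $S(\cdots)$ are eigenvectors of $\pm\Gamma^1(p)$, on which $R$ acts non-trivially. Those of the form $R(\cdots)$ are eigenvectors of $\Gamma_C(p)$. Let $\frakp_i$ be the datum consisting of this group, its character on $w_i$, and the set
\[
\Sigma=\{1/p,\dots,(p-1)/p\}.
\]

\begin{prop}\label{plane}
The pairs $(\frakp_i,w_i)$, $i=1,\dots,4$, form a presentation of $\C[E]$.
\end{prop}

\begin{proof}
A vector lies in $\C[E]_\Sigma$ if and only if its coefficient at $\frake_0$ vanishes. For the vectors $S(\cdots)$ this is clear. The coefficient of $\frake_0$ in $R\ell_x=TST\ell_x$ is $-\frac1p\sum_te(t^2\norm(x)/p)$, which is a constant multiple of $\psi(\norm x)$. By (\ref{norms}) these contributions cancel in the vectors $R(\cdots)$. Hence $w_i\in\C[E][\frakp_i]$.

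\emph{Non-cuspidal modules.} If $f\in I(\nu)_\Sigma$, then $\sum_{j\,(p)}T^jf=0$, and therefore
\begin{equation}\label{cusp}
f(0,1)=0,\qquad\sum_{y\in\F_p}f(1,y)=0.
\end{equation}
We have $(Rf)(x,y)=f(x+y,y)$. So if $Rf=\lambda f$ with $\lambda\neq1$, then $f(x,0)=0$ and $f(j,1)=\lambda^jf(0,1)=0$. Thus $I(\nu)[\frakp_i]=0$ for the data with group $\pm\Gamma^1(p)$.

For the data with group $\Gamma_C(p)$, an element of $I(\nu)[\frakp_i]$ has the form $Rf$, where
\[
f(tx,y/t)=f(x,y),\qquad f(y,-x)=\pm f(x,y).
\]
The upper sign only occurs for $p\equiv3\pmod4$. For $xy\neq0$ we can write $f(x,y)=u(xy)$ with
\[
u(t^2z)=\nu(t)u(z),\qquad u(-z)=\pm u(z).
\]
On the two axes $f$ takes the constant values $f(1,0)$ and $\pm f(1,0)$, which vanish unless $\nu=1$. Applied to $Rf$, the conditions (\ref{cusp}) become
\begin{equation}\label{cusp2}
u(1)=0,\qquad(1\pm1)f(1,0)+\sum_{y\neq0,-1}u(y^2+y)=0.
\end{equation}

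We claim that $u=0$. By (\ref{cusp2}) it vanishes on the squares, which proves the claim if $p\equiv3\pmod4$. Let $p\equiv1\pmod4$. If $\nu=1$, then $u(z)=u(-z)=-u(z)$. Suppose that $\nu\neq1$ and $u\neq0$. Then $\nu(-1)=1$, so $\nu=\nu_1^2$, and $u$ is a non-zero multiple of $(1-\psi)\nu_1$. As in the proof of Stickelberger's congruence, we reduce modulo a prime above $p$. Put $h=(p-1)/2$. Replacing $\nu_1$ by $\nu_1\psi$ if necessary, we have $\nu_1(z)\equiv z^j$ with $0<j<h$. Hence
\[
\sum_{y\neq0,-1}\big((1-\psi)\nu_1\big)(y^2+y)\equiv\sum_{y\in\F_p}\big((y^2+y)^j-(y^2+y)^{j+h}\big)=\binom{h+j}{h-j}\neq0
\]
in $\F_p$, because only the monomial $y^{p-1}$ contributes to the sum and $h+j<p$. This contradicts (\ref{cusp2}) and proves the claim.

It follows that $f=0$, unless $\nu=1$ and the lower sign holds, in which case $f$ is determined by $f(1,0)$. Note also that $\mathbf 1_\Sigma=0$. So for a non-cuspidal irreducible $V\not\cong\St$ both sides of (\ref{pres}) vanish, and for $V=\St$ the right hand side has dimension at most $1$. The space $\Hom(\C[E],\St)$ is spanned by the projection to $\pi_1$. This projection does not annihilate $w_3$, since $R^{-1}w_3$ has a non-zero coefficient at $\frake_0$. Thus (\ref{pres}) is bijective for $\St$ as well.

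\emph{Cuspidal modules.} It suffices to consider $V=\pi_\theta$ with $\theta\neq1$. By (R3) the space $\Hom(\C[E],\pi_\theta)$ has dimension $2$, also for $\theta=\theta_0$. It contains $\pr$ and $\pr\circ\kappa$, where $(\pr f)(x)=\sum_{t\in E^1}\bar\theta(t)f(tx)$. We show that the right hand side of (\ref{pres}) has dimension $2$ and that the images of these two maps are linearly independent. For $x\neq0$ and $t\in E^1$ we have $\pr\frake_{tx}=\bar\theta(t)\pr\frake_x\neq0$. As $\zeta^{p-1}$ generates $E^1$, this gives
\[
\pr\kappa\frake_\zeta=z\pr\frake_\zeta,\qquad z=\bar\theta(\zeta^{p-1})\neq1.
\]

Let $\theta(-1)=-1$. Then only $\frakp_1$ and $\frakp_2$ contribute, each with dimension $1$. The two images are $(\pr w_1,\pr w_2)$ and $(\pr w_1,z\pr w_2)$, and all entries are non-zero. So they are independent.

Let $\theta(-1)=1$. Then only $\frakp_3$ and $\frakp_4$ contribute. There are two characters $\Theta$ and $\Theta'=\Theta\cdot(\psi\circ\norm)$ of $E^*/\F_p^*$ which restrict to $\theta$ on $E^1$. Extended by zero, they form a basis of the space $\pi_\theta^C$ of $C$-invariants, and
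\[
\pr\ell_x=\overline{\Theta(x)}\,\Theta+\overline{\Theta'(x)}\,\Theta',\qquad S\Theta=-\Theta(\iota)\Theta,\qquad S\Theta'=-\Theta'(\iota)\Theta'.
\]
If $p\equiv3\pmod4$, then $\pi_\theta[\frakp_3]\oplus\pi_\theta[\frakp_4]=R\pi_\theta^C$. Put $y=\Theta(\zeta)$. Up to applying $2R$, the two images are
\[
(1+\bar y)\Theta+(1-\bar y)\Theta',\qquad(1+y)\Theta+(1-y)\Theta'.
\]
Their determinant $2(\bar y-y)$ is non-zero, because $y^{p-1}\neq1$. If $p\equiv1\pmod4$, then $\Theta$ and $\Theta'$ have opposite eigenvalues under $S$ by (\ref{norms}). Hence $\pi_\theta[\frakp_3]$ has dimension $1$ and $\pr w_3\neq0$. Moreover, $\pi_\theta[\frakp_4]$ has dimension $1$ and $\pr w_4=2(1-z)S\pr\frake_\zeta\neq0$. Since $\kappa w_3=w_3$ and $\kappa w_4=-w_4$, the two images are again independent.
\end{proof}

\bigskip

Next let $p$ be any prime and $D$ a $p$-group. We choose a subgroup $H$ which is maximal subject to $H\subset H^\perp$, and call $K=H^\perp/H$ the \emph{anisotropic kernel}. By maximality $(\gamma,\gamma)\neq0$ for all non-zero $\gamma\in K$. This forces $pK=0$. For $p=2$ the map $\gamma\mapsto(\gamma,\gamma)$ is additive on $K$, so $|K|\leq2$. For odd $p$ the form $Q$ vanishes on $H$, and $K$ is an anisotropic discriminant form of signature $r$. It is trivial, of order $p$, or isomorphic to $E$.

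The restriction of $Q$ to $H$ is a homomorphism into $\frac12\Z/\Z$. We fix $\xi\in D$ with $Q(h)=(\xi,h)$ for $h\in H$, taking $\xi=0$ if $p$ is odd. For $\lambda,\mu\in D$ we define operators and vectors by
\[
X_\lambda\frake_\gamma=\frake_{\gamma+\lambda},\qquad Y_\mu\frake_\gamma=e((\mu,\gamma))\frake_\gamma,\qquad
v(\mu,\lambda)=X_\lambda Y_\mu\sum_{h\in H}e(Q(h))\frake_{\xi+h}
\]
(cf.~\cite{Ze}). Let $W_0$ be the span of the $v(0,\gamma)$ with $\gamma\in H^\perp$.

\begin{prop}\label{reduce}
The space $W_0$ is a submodule of dimension $|K|$. For odd $p$ it is isomorphic to $\C[K]$, and for $|K|=2$ it satisfies the hypotheses of Lemma \ref{two}. It has a complement in $\C[D]$ which is a direct sum of modules induced from lines $\C v(\mu,\lambda)$. The stabilizers of these lines are of Hecke type and contained in $\Gamma_0(p)$.
\end{prop}

\begin{proof}
We write $\doteq$ for equality up to a non-zero scalar. The definitions give
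\[
TX_\lambda T^{-1}=e(Q(\lambda))X_\lambda Y_\lambda,\quad TY_\mu T^{-1}=Y_\mu,\quad SX_\lambda S^{-1}=Y_{-\lambda},\quad SY_\mu S^{-1}=X_\mu,
\]
and $Y_\mu X_\lambda=e((\mu,\lambda))X_\lambda Y_\mu$. Hence for all $g$ we have
\begin{equation}\label{heis}
gX_\lambda Y_\mu g^{-1}\doteq X_{c\mu+d\lambda}Y_{a\mu+b\lambda}.
\end{equation}
The operators $X_hY_\delta$ with $h\in H$ and $\delta\in H^\perp$ commute with each other. They act on $v(\mu,\lambda)$ by the scalar $e(Q(h)-(\mu,h)+(\delta,\xi+\lambda))$. As $(\mu,\lambda)$ runs through $D/H^\perp\times D/H$, we obtain $|D|$ different systems of eigenvalues. So the lines $\C v(\mu,\lambda)$ are exactly the joint eigenspaces, and $\C[D]$ is their direct sum. In particular $\dim W_0=|K|$. Since $pH^\perp\subset H$, it follows from (\ref{heis}) that $\Gamma_0(p)$ permutes these lines.

For $\gamma\in H^\perp$ we compute
\begin{align*}
Tv(0,\gamma)&=e(Q(\xi+\gamma))\,v(0,\gamma),\\
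Sv(0,\gamma)&=\frac{e(-r/8)}{\sqrt{|K|}}\sum_{\delta\in H^\perp/H}e(-(\xi+\gamma,\xi+\delta))\,v(0,\delta).
\end{align*}
Thus $W_0$ is a submodule, and it is isomorphic to $\C[K]$ if $p$ is odd. We claim that there is a $\gamma_0\in K$ such that
\begin{equation}\label{lines}
g\,v(\mu,\lambda)\doteq v\big(a\mu+b\lambda,\ c\mu+d\lambda+\tfrac cp\gamma_0\big)\qquad(g\in\Gamma_0(p)).
\end{equation}
By (\ref{heis}) it suffices to check this for $\mu=\lambda=0$. For odd $p$ it holds with $\gamma_0=0$ by (\ref{borel}). For $p=2$ the action of $\Gamma_0(2)$ on the at most two lines in $W_0$ is given by a homomorphism to $K$ which is trivial on $T$. Modulo the kernel of the covering, $\Gamma_0(2)$ is generated by $T$ and $R^2$. So this homomorphism is a multiple of $g\mapsto c/2\bmod2$, as claimed.

Suppose that $|K|=2$ and let $\gamma\in H^\perp\setminus H$. Then $(\gamma,\gamma)=\frac12$ and $(\xi,2\gamma)=Q(2\gamma)=2(\gamma,\gamma)=0$. Therefore $2\big(Q(\xi+\gamma)-Q(\xi)\big)=\frac12$. By (\ref{lines}) the vector $Sv(0,0)$ is an eigenvector of $\Gamma^0(4)$, and both of its coordinates are non-zero. So Lemma \ref{two} applies.

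For a column vector $x=\binom\mu\lambda\in(D/H^\perp)^2$ let $W_x=X_\lambda Y_\mu W_0$. This is the sum of the lines $\C v(\mu,\lambda+\gamma)$ with $\gamma\in K$. We have $\C[D]=\bigoplus_xW_x$, and $gW_x=W_{gx}$ by (\ref{heis}). By the elementary divisor theorem, each non-zero orbit contains an $x$ for which the kernel of $\Z^2\to D/H^\perp$, $(s,t)\mapsto s\mu+t\lambda$, is $n\Z\oplus m\Z$ with $m\mid n$ and $p\mid n$. Its stabilizer is
\[
\Gamma_x=\{g;\quad m\mid b,\quad n\mid c,\quad d\equiv1\;(n)\}\subset\Gamma_0(p).
\]
The sum of the spaces $W_{x'}$ over the orbit of $x$ is induced from the $\Gamma_x$-module $W_x$, and $\Gamma_x$ permutes the lines in $W_x$. Taking one line from each $\Gamma_x$-orbit, we see that $\bigoplus_{x\neq0}W_x$ is a direct sum of modules induced from lines $\C v(\mu,\lambda)$.

It remains to compute the stabilizer of such a line. Put $\lambda_0=n\lambda$ and $\mu_0=n\mu+\frac np\gamma_0$, viewed in $K$. By (\ref{lines}) the stabilizer consists of the $g\in\Gamma_x$ with
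\[
\tfrac cn\,\mu_0+\tfrac{d-1}n\,\lambda_0=0.
\]
If $m<n$, then $n\lambda\in pH^\perp$, so $\lambda_0=0$. If $m=n$, we may replace the line by its image under $T^j$. This changes neither the induced module nor $m,n,\lambda_0$, and it replaces $\mu_0$ by $\mu_0+j\lambda_0$. In both cases we may thus assume $\F_p\lambda_0\cap\F_p\mu_0=0$. The stabilizer is then defined by
\[
m\mid b,\qquad c\equiv0\;(n\ord\mu_0),\qquad d\equiv1\;(n\ord\lambda_0).
\]
Since $\ord\lambda_0$ divides $m$, it is of Hecke type.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $D$ be any discriminant form and $N$ its level. There are finitely many vectors $w_i\in\C[D]$, groups $\Gamma_i\supset\Gamma(N)$, characters $\chi_i$, and sets $\Sigma_i\subset\Q/\Z$, all independent of $k$, such that
\[
\calA_{k,\rho}\longrightarrow\bigoplus_iA_k^{\Sigma_i}(\Gamma_i,\chi_i),\qquad F\mapsto(\langle F,w_i\rangle)_i,
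\]
is an isomorphism for every weight $k$. It restricts to isomorphisms on holomorphic modular forms and on cusp forms.

The sets $\Sigma_i$ impose conditions only at the primes $p$ for which the anisotropic kernel $K_p$ of $D_p$ is non-trivial. Each $\Gamma_i$ is the intersection of a group of Hecke type with groups $\Gamma_C(p)$ for some of the odd primes with $|K_p|=p^2$.
\end{thm}

\begin{proof}
We apply Proposition \ref{reduce} to each $D_p$. The induced modules have $p$-primary presentations without vanishing condition, and so does $W_0$ if $K_p=0$. Otherwise a $p$-primary presentation of $W_0$ is given by Lemma \ref{two} if $p=2$, by Lemma \ref{line} if $|K_p|=p$ is odd, and by Proposition \ref{plane} if $|K_p|=p^2$. All groups which occur contain $\Gamma(N)$, and all except $\Gamma_C(p)$ are of Hecke type. An intersection of groups of Hecke type of coprime levels is of Hecke type. The theorem now follows from Lemmas \ref{tensor} and \ref{transfer}.
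\end{proof}

\begin{rem*}
The proof constructs the $w_i$ and the $\Gamma_i$. They depend on the choice of $H$ and of orbit representatives. For odd $p$ the operators $e((\mu,\lambda)/2)X_\lambda Y_\mu$ satisfy (\ref{heis}) without a scalar factor. So the factor omitted in (\ref{lines}), which determines the characters of the induced summands, is
\[
\big(\tfrac d{|K|}\big)\,e\big(ac\,Q(\mu)+bc\,(\mu,\lambda)+bd\,Q(\lambda)\big).
\]
\end{rem*}

\section{Modular forms with Dirichlet character}\label{sec6}

We finally show that Theorem \ref{main} fails if one insists on the form it takes in \cite{BB}. Fix one weight $k$. By a \emph{decomposition} of $\calA_{k,\rho}$ we mean a finite family of data $\frakp_i$ and vectors $w_i\in\C[D]$ for which (\ref{iso}) is well defined and an isomorphism. We call a datum \emph{classical} if its group has the form (\ref{hecke}) and $\chi(R^n)=\pm1$. This includes all data for which $f(m\tau)$ is a form for $\Gamma_1(mn)$, or for $\Gamma_0(mn)$ with a Dirichlet character, the theta multiplier being understood in half-integral weight.

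\begin{lem}\label{converse}
Let $(\frakp_i,w_i)_i$ be a decomposition of $\calA_{k,\rho}$, and let $V$ be a finite dimensional module on which $S^2$ acts by $e(-k/2)$. Then
\[
\dim\Hom(\C[D],V)=\sum_i\dim V[\frakp_i].
\]
\end{lem}

\begin{proof}
We may assume that $V$ is irreducible. Choose $0\neq v\in V$ and $s<0$ with $Tv=e(s)v$. For $k+12j>2$ the Poincar\'e series
\[
\sum_{g\in\langle T,S^2\rangle\backslash\Mp_2(\Z)}\big(q^s\mid_{k+12j}g\big)\,g^{-1}v
\]
converges and has principal part $q^sv$. Dividing by $\Delta^j$, we get a non-zero $V$-valued form $\Phi$ of weight $k$. With an invariant scalar product on $V$, the map $u\mapsto\langle\Phi,u\rangle$ embeds $V$ into the module $\calF_k$ of Lemma \ref{transfer}. So $V$ is a direct summand of $\calF_k$. By assumption (\ref{pres}) is well defined and bijective for $\calF_k$, hence also for $V$.
\end{proof}

\begin{thm}\label{sharp}
1. Let $p$ be an odd prime which divides $|D|$ to an odd power, and only once if $p=3$. Suppose that $k$ is antisymmetric or that $2D$ is not a $p$-group. Then $\calA_{k,\rho}$ has no decomposition in which all data are classical.

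2. Let $D=E$ be the anisotropic plane over $\F_p$ with $p\geq5$, and let $k$ be even. Then $\calA_{k,\rho}$ has no decomposition in which all groups are of Hecke type.

3. Let $D=(\Z/n\Z)^2$ with $Q(x,y)=xy/n$, where $n$ is a product of $t$ different primes, and let $k$ be even. Then every decomposition of $\calA_{k,\rho}$ has at least $2^t$ summands.
\end{thm}

\begin{proof}
1. Write $D=D_p\oplus D'$. Let $V'\subset\C[D']$ be an irreducible submodule consisting of even functions if $k$ is antisymmetric, and of odd functions if $k$ is symmetric. In the second case it exists because $2D'\neq0$. Put $\sigma=\pi_{\theta_0}\cong\omega_+^-\oplus\omega_-^-$. For $p\geq5$ let $\sigma'=\pi_\theta$ with $\theta^2\neq1$ and $\theta(-1)=\theta_0(-1)$. Such a $\theta$ exists since $(p+1)/2\geq3$. For $p=3$ let $\sigma'=\St$. By (R4) there is an embedding of $B$-modules $\sigma\to\sigma'$, which is bijective for $p\geq5$.

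By Proposition \ref{reduce} we have $\C[D_p]\cong\omega_\epsilon^+\oplus\omega_\epsilon^-\oplus W'$, where $W'$ is induced from $\Gamma_0(p)$, and $W'=0$ if $p=3$. The copy of $\omega_\epsilon^-\otimes V'$ in $\C[D]$ consists of functions of parity $(-1)^{k-r/2}$. So Lemma \ref{converse} applies to $\sigma\otimes V'$ and to $\sigma'\otimes V'$.

For every classical datum $\frakp$ we have
\[
\dim(\sigma\otimes V')[\frakp]\leq\dim(\sigma'\otimes V')[\frakp].
\]
Indeed, if $p\mid n$ in (\ref{hecke}), then $\Gamma$ and $T$ lie in $\Gamma_0(p)$, and we can use the embedding $\sigma\to\sigma'$. If $p\nmid n$, there is an even multiple $j$ of $n$, prime to $p$, such that $R^j$ acts trivially on $V'$. Then $\chi(R^j)=1$, but $R^j$ has no fixed vector in $\sigma$. So the left hand side is zero.

A decomposition with classical data would therefore give
\[
\dim\Hom(\C[D_p],\sigma)\leq\dim\Hom(\C[D_p],\sigma').
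\]
By Frobenius reciprocity $W'$ contributes equally to both sides. But $\omega_\epsilon^+\oplus\omega_\epsilon^-$ contributes $1$ on the left and $0$ on the right, a contradiction.

2. Let $\nu\neq1$ be an even character of $\F_p^*$ and $V=\mathbf 1\oplus I(\nu)$. By (R4), $\St$ embeds into $V$ as a module for $B$, and hence also as a module for the lower triangular group. By (R3) and Lemma \ref{converse}, any decomposition contains a datum $\frakp=(\Gamma,\chi,\Sigma)$ with $\St[\frakp]\neq0$ and $V[\frakp]=0$. Suppose that $\Gamma$ has the form (\ref{hecke}). The embedding for $B$ shows that $p\nmid n$, so the image of $\Gamma$ in $G_p$ contains $R$. It cannot also contain $T$, as $\St$ has no $G_p$-stable line. Thus $p\mid m$, and the image is lower triangular.

Let $0\neq f\in\St[\frakp]$. It is an eigenvector of $R$, so $f(j,1)=\lambda^jf(0,1)$ with $\lambda^p=1$. Since $f$ has sum zero, we have $f(0,1)\neq0$, say $f(0,1)=1$. Then $f(1,0)\in\{0,-p\}$, and $f(1,y)$ is a $p$-th root of unity for $y\neq0$. Hence for every $j$
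\[
\sum_{y\in\F_p}e(-jy/p)\,(T^yf)(1,0)=\sum_{y\in\F_p}e(-jy/p)f(1,y)\equiv-1\pmod{1-e(1/p)}.
\]
So all $p$ components of $f$ with respect to $T$ are non-zero, and $\Sigma$ imposes no condition on $G_p$-modules. Now the embedding for the lower triangular group gives $V[\frakp]\neq0$, a contradiction.

3. For each $p\mid n$ the characteristic functions of the two isotropic lines in $D_p$ are invariant. Hence $\dim\Hom(\C[D],\mathbf 1)\geq2^t$. Since $\dim\mathbf 1[\frakp]\leq1$ for every datum, the assertion follows from Lemma \ref{converse}.
\end{proof}

\begin{cor}
Let $|D|>2$ be square-free. Then $\calA_{k,\rho}$ has a decomposition with classical data if and only if $k$ is symmetric and $|D|=p$ or $|D|=2p$ for an odd prime $p$.
\end{cor}

\begin{proof}
The condition is necessary by the first part of Theorem \ref{sharp}. If it holds, then $\Orth(D)=\{\pm1\}$ acts trivially on $\calA_{k,\rho}$. In this situation $F\mapsto\sum_\gamma F_\gamma(N\tau)$ is an isomorphism onto the space of forms for $\Gamma_0(N)$ with a quadratic character whose coefficients $a(n)$ vanish unless $n/N\in Q(D)$. This is the main theorem of \cite{BB} for $|D|=p$, and of \cite{Zh3} for $|D|=2p$.
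\end{proof}

\end{document}
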